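\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Dec}{\mathcal D}
\newcommand{\Eq}{\mathcal E}
\newcommand{\PW}{\mathcal P^{W}}
\newcommand{\tp}{\mathrm{top}}

\title{Deciding isomorphism of prefix-recognizable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prefix-recognizable graphs are those that can be interpreted in the infinite binary tree by monadic second-order (MSO) formulas. We prove that their isomorphism problem is decidable. More generally, given a prefix-recognizable graph $G$ and an MSO-interpretation $\J$, the labelled trees $t$ such that $\J(t)$ is isomorphic to $G$ form a regular set, which can be computed. The result also decides embeddability, and it applies to the Caucal hierarchy and to finite sets interpretations.
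\end{abstract}

\section{Introduction}

An infinite structure becomes accessible to algorithms once it has a finite description, and interpretations in trees are among the most useful descriptions. If the elements are nodes of the infinite binary tree and the relations are defined in monadic second-order logic (MSO), one obtains the prefix-recognizable structures \cite{Cau96,Blu01}, whose MSO theories are decidable. If the elements are finite sets of nodes, one obtains the tree-automatic structures, whose first-order theories are decidable. Colcombet and L\"oding \cite{CL07} connected the two settings. They showed that if the weak powerset of a structure is finite sets interpretable in a tree, then the structure itself is interpretable in that tree, with nodes as elements.

The most basic question about such descriptions is when two of them denote the same structure. For automatic structures this problem is $\Sigma^1_1$-complete \cite{KNRS07}. On the MSO side, two important cases have long been known to be decidable. Thomas \cite{Tho86} solved the case of coloured linear orders. Courcelle \cite{Cou90} solved the case of equational graphs, which are sparse and include the pushdown graphs of \cite{MS85}. The complexity of some special cases is determined in \cite{LM13}. Blumensath \cite{Blu04} axiomatized every prefix-recognizable structure in guarded second-order logic with cardinality quantifiers. That logic is already undecidable on the infinite clique, so his theorem gives no general algorithm. To our knowledge, the isomorphism problem for prefix-recognizable graphs has remained open since the class was introduced in 1996; see \cite{BGR11} for a survey of the area.

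The difficulty is that an isomorphism need not respect the two trees. An infinite clique can be placed along one branch or spread over all nodes. Isomorphisms between presentations of $(\mathbb Q,<)$ come from a back-and-forth construction. The order $\omega+\omega^*$ can be folded, so that its $n$th element from the left is stored next to its $n$th element from the right. In a general graph these phenomena are nested inside each other and inside sparse parts, to infinite depth.

We show that the problem is decidable. This follows from a stronger statement, Theorem~\ref{thm:main}: \emph{being isomorphic to a given prefix-recognizable graph is an effectively regular property of the tree in which a graph is interpreted.} That tree can be arbitrary. Hence one of the two graphs may come from any level of the Caucal hierarchy, and we can also decide embeddability and compute the orbits of vertices under automorphisms.

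The proof replaces the given presentation by a decomposition in which cliques and orders are taken apart in a single step and nothing is folded. This decomposition has finitely many sorts of nodes, and every cut of small rank meets it in boundedly many places. It can therefore be guessed by an automaton running on \emph{any} tree that presents the graph.

The plan of parsing a graph in MSO is Courcelle's. Connected components relative to a default adjacency between labels are used for finite graphs in \cite{GN19,BGP21}, and \cite{BGP21} combines them with idempotent contexts. The encoding of pointers by coloured subtrees is taken from \cite{BP16}. For recent work on definable decompositions of finite graphs see \cite{Sie26}. No result of these four papers is needed here.

Section~\ref{sec:def} contains the definitions, Section~\ref{sec:main} states the main result, and Section~\ref{sec:app} gives applications. The proof is in Section~\ref{sec:proof}.

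\section{Definitions and elementary results}\label{sec:def}

\subsection{Graphs and trees}

A \emph{graph} is a countable structure over a finite signature of unary and binary relation symbols. The \emph{colour} $c(x)$ of a vertex records the atomic facts that involve $x$ alone. For $x\ne y$, the \emph{edge colour} $e(x,y)$ records which binary relations hold of $(x,y)$ and which hold of $(y,x)$. It ranges over a finite set $E$ and determines $e(y,x)$, its \emph{reverse}.

Let $Z$ be a subset of the vertex set $V$. The \emph{row} of $x\in Z$ is the map $e(x,\cdot):V\setminus Z\to E$, and the \emph{rank} of $Z$ is the number of different rows. We say that $Z$ \emph{splits} a set $X$ if $X$ meets both $Z$ and its complement.

A \emph{tree} is a map from a prefix closed subset of $\{0,1\}^*$ to a finite alphabet, such that each node has zero or two children. The prefix order is $\sqsubseteq$, and $\tp(X)$ is the longest common prefix of a nonempty set $X$ of nodes. The subtree $t|u$ is regarded as a tree by deleting the prefix $u$. A tree is \emph{regular} if it has finitely many different subtrees. The unlabelled full binary tree is $\Delta_2$.

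\subsection{Logic and interpretations}

An \emph{MSO-interpretation} $\J$ consists of a formula $\delta(x)$ and one formula for each relation symbol. It sends a tree $t$ to a graph $\J(t)$ whose vertices are the nodes satisfying $\delta$. We write $V_w$ for the set of vertices in the subtree at $w$. A graph is \emph{prefix-recognizable} if it is isomorphic to some $\J(\Delta_2)$, or equivalently to some $\J(t)$ with $t$ regular. As input to an algorithm, it is given by such an interpretation.

A set of trees is \emph{regular} if it is MSO-definable. We use the following standard facts \cite{Rab69,Tho97}. The MSO theory of a regular tree is decidable, and so is MSO satisfiability over trees. A nonempty regular set of trees contains a regular tree. A definable labelling of a regular tree is regular. Finiteness of a set of nodes is MSO-definable, so weak MSO-interpretations are a special case of ours. We also use the composition method \cite{She75} in the following form.

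\begin{lemma}\label{lem:comp}
From an MSO formula $\varphi(\bar y,\bar x)$ one can compute formulas $\psi_1(\bar x),\dots,\psi_\tau(\bar x)$ with the following property. If $w$ is a node of a tree $t$ and no node of $\bar y$ is strictly below $w$, then the relation that $\varphi(\bar y,\cdot)$ defines on the subtree at $w$ is defined in $t|w$ by some $\psi_i$.
\end{lemma}

In particular, from $\J$ one can compute a number $k_\J$ such that every set $V_w$ has rank at most $k_\J$ in every graph $\J(t)$.

\subsection{Regular terms}

Let $\Lambda$ be a finite set of \emph{labels}. A \emph{term} is a tree in which some leaves are marked as vertices. Each vertex $x$ carries a colour and a label $\lambda_x(x)$. Each inner node $u$ carries maps $\rho_u^0,\rho_u^1:\Lambda\to\Lambda$ and $\delta_u:\Lambda\times\Lambda\to E$. The labelling $\lambda_u:V_u\to\Lambda$ and the edges of the \emph{graph of the term} are given by
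\begin{align*}
\lambda_u(x)&=\rho^i_u(\lambda_{ui}(x)) &&\text{for } x\in V_{ui},\\
e(x,y)&=\delta_u(\lambda_{u0}(x),\lambda_{u1}(y)) &&\text{for } x\in V_{u0},\ y\in V_{u1}.
\end{align*}
Labellings and edges are MSO-definable in the term. The graph induced on $V_u$ and the labelling $\lambda_u$ depend only on $t|u$. For $u\sqsubseteq v$, composing the maps along the path gives $\rho_{uv}$ with $\lambda_u=\rho_{uv}\circ\lambda_v$ on $V_v$. The row of $x\in V_v$ is determined by $\lambda_v(x)$, so $V_v$ has rank at most $|\Lambda|$.

\begin{lemma}[cf.\ \cite{Blu01}]\label{lem:term}
Every prefix-recognizable graph is the graph of a regular term.
\end{lemma}
\begin{proof}
By attaching new leaves, we may assume that the graph is interpreted on leaves of a regular tree $s$. Let $\lambda_u(x)$ be the MSO type of $(s|u,x)$, for a sufficiently large quantifier rank. By composition, suitable maps $\rho_u^i$ and $\delta_u$ are determined by the label of $u$, the types of its two subtrees and the type of its context. They form a definable, hence regular, labelling of $s$.
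\end{proof}

\section{Isomorphism types are regular}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a prefix-recognizable graph $G$ and an MSO-interpretation $\J$, one can compute an MSO sentence that holds in a tree $t$ if and only if $\J(t)$ is isomorphic to $G$.
\end{theorem}

The proof occupies Section~\ref{sec:proof}. Evaluating the sentence in $\Delta_2$ gives the following.

\begin{corollary}
Isomorphism of prefix-recognizable graphs is decidable.
\end{corollary}

The property in Theorem~\ref{thm:main} also characterizes the class.

\begin{corollary}
Let $G=\J(t_0)$ for an arbitrary tree $t_0$. Then $G$ is prefix-recognizable if and only if $\{t:\J(t)\cong G\}$ is regular.
\end{corollary}
\begin{proof}
One direction is the theorem. Conversely, if the set is regular, then it contains a regular tree.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Caucal hierarchy, embeddings and orbits}

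Every graph of the Caucal hierarchy \cite{Cau02} is effectively of the form $\J(t)$, for a tree $t$ with a decidable MSO theory \cite{CW03}.

\begin{corollary}
Given a prefix-recognizable graph $G$ and a graph $H$ of the Caucal hierarchy, one can decide whether $G$ is isomorphic to $H$, and whether $G$ is isomorphic to an induced subgraph of $H$.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second, add to $t$ a marking $X$ and restrict the domain of $\J$ to $X$. Apply Theorem~\ref{thm:main} to this interpretation and quantify $X$ existentially.
\end{proof}

\begin{corollary}
In a prefix-recognizable graph $\J(\Delta_2)$, the orbit of a given vertex under automorphisms is an effectively regular set of nodes. In particular, vertex-transitivity is decidable.
\end{corollary}
\begin{proof}
Let $G$ be the graph with the given vertex marked. By Theorem~\ref{thm:main}, the nodes whose marking yields a copy of $G$ form a definable set.
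\end{proof}

\subsection{Finite sets interpretations}

A \emph{finite sets interpretation} $\I$ uses weak MSO formulas whose free variables range over finite sets of nodes. The \emph{weak powerset} $\PW(S)$ of a structure $S$ consists of its finite subsets, with the inclusion order and with the relations of $S$ on singletons. By \cite[Theorem~4.3]{CL07}, for each $\I$ there is a formula $\mathit{Code}(X,x)$ with the following property: whenever $\I(t)$ is ordered like the finite subsets of a set, $\mathit{Code}$ defines an injection from the atoms of this order to the nodes of $t$.

\begin{corollary}
Given a prefix-recognizable graph $G$ and a finite sets interpretation $\I$, the set of trees $t$ with $\I(t)\cong\PW(G)$ is effectively regular. In particular, it is decidable whether a given tree-automatic structure is isomorphic to $\PW(G)$.
\end{corollary}
\begin{proof}
An MSO sentence $\chi$ expresses that $\I(t)$ is a weak powerset. It says that the order has a least element, that it coincides with inclusion of the sets of atoms below, that these sets are finite, that any atom can be added to any of them, and that the other relations hold only of atoms.

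A formula $\mathit{Code}$ can be found by enumeration, since its correctness on all models of $\chi$ is decidable. Transferring the relations along $\mathit{Code}$ gives an MSO-interpretation $\J$ with $\I(t)\cong\PW(\J(t))$ in all models of $\chi$. Thus $\I(t)\cong\PW(G)$ if and only if $t\models\chi$ and $\J(t)\cong G$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Parses and presentation of the proof}

We describe graphs by grammars whose rules may have infinite right-hand sides of a simple kind. Following \cite{Pet02}, call a graph a \emph{letter graph} if there are a linear order $<$ on its vertices and a function $\delta$ such that $e(x,y)=\delta(c(x),c(y))$ whenever $x<y$. The order is not part of the graph.

\begin{lemma}\label{lem:letter}
For every signature there is a computable list of sentences of MSO with a finiteness predicate such that
\begin{enumerate}
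\item each sentence has at most one countable model up to isomorphism;
\item every nonempty prefix-recognizable letter graph satisfies one of them.
\end{enumerate}
\end{lemma}

This is proved in Subsection~\ref{sub:letter}.

\begin{definition}
A \emph{grammar} $\Gamma$ has a finite set $\Lambda$ of labels and a finite set $S$ of \emph{sorts}, one of which is initial. Each sort $s$ has a map $\rho_s:\Lambda\to\Lambda$. A \emph{terminal} sort also has a vertex colour and a label. Every other sort $s$ has a sentence $\psi_s$ from the list of Lemma~\ref{lem:letter}, for the signature with unary symbols $S$ and binary symbols $\Lambda\times\Lambda\times E$.
\end{definition}

\begin{definition}
A \emph{$\Gamma$-parse} of a graph $H$ is a countable rooted tree with arbitrary branching, all of whose nodes have finite depth and carry a sort. The root has the initial sort. The nodes of terminal sort are exactly the leaves. They are identified with the vertices of $H$, which must have the colours prescribed by their sorts.

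For a vertex $x$, let $\lambda_x(x)$ be the label of its sort. If $x$ is below a child $C$ of $N$ and $C$ has sort $s$, put $\lambda_N(x)=\rho_s(\lambda_C(x))$. The \emph{quotient} $Q(N)$ of an inner node $N$ is the graph on its children, coloured by their sorts. In it, distinct children $C,C'$ are related by $(a,a',\varepsilon)$ if there are vertices $x$ below $C$ and $y$ below $C'$ with $\lambda_C(x)=a$, $\lambda_{C'}(y)=a'$ and $e(x,y)=\varepsilon$. We require:
\begin{enumerate}
\item[(P1)] for given $C,C',a,a'$ there is at most one such $\varepsilon$;
\item[(P2)] $Q(N)\models\psi_s$, where $s$ is the sort of $N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
Two graphs that have a $\Gamma$-parse are isomorphic.
\end{lemma}
\begin{proof}
By (P2), nodes of the same sort have isomorphic quotients. Starting at the roots, we build level by level an isomorphism between the parses that preserves sorts and quotients. It gives a bijection between the vertices that preserves colours and all the labellings $\lambda_N$. Applying (P1) at the lowest common ancestor of two vertices shows that it preserves their edge colour.
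\end{proof}

We need parses that can be stored in a tree presenting the graph.

\begin{definition}
A \emph{$p$-anchoring} of a parse is a map $r$ from its nodes to the vertices that fixes the leaves and takes each value at most $p$ times. A set $Z$ of vertices \emph{crosses} a node $N$ if it splits $\{r(N),r(C)\}$ for some child $C$ of $N$. A \emph{$(\Gamma,p,k,b)$-parse} is a $\Gamma$-parse with a $p$-anchoring such that every set of rank at most $k$ crosses at most $b$ nodes.
\end{definition}

Having such a parse is invariant under isomorphism. The theorem follows from two propositions.

\begin{proposition}\label{prop:exist}
For every nonempty prefix-recognizable graph $G$ and every $k\ge1$, there are $\Gamma,p,b$ such that $G$ has a $(\Gamma,p,k,b)$-parse.
\end{proposition}

\begin{proposition}\label{prop:guess}
Given $\J,\Gamma,p,b$ and $k\ge k_\J$, one can compute an MSO sentence that holds in a tree $t$ if and only if $\J(t)$ has a $(\Gamma,p,k,b)$-parse.
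\end{proposition}

The first is proved in Subsections~\ref{sub:blocks} to~\ref{sub:cross}, and the second in Subsection~\ref{sub:guess}. The proof of Proposition~\ref{prop:exist} need not be effective, because the parameters will be found by search.

\subsection{Letter graphs}\label{sub:letter}

A \emph{word} is a countable linear order with a finite colouring. \emph{Expressions} denote words. They are built from letters by concatenation, $\omega$-power, reverse $\omega$-power, and dense shuffle of finitely many words. We use two known results.
\begin{itemize}
\item Consider a finite system of equations that sets each variable equal to a finite concatenation of letters and variables. The frontier of the tree obtained by unfolding a variable is empty or denoted by an expression \cite{Hei80}.
\item From an expression one can compute an MSO sentence that holds in a word if and only if it is isomorphic to the word denoted \cite{Tho86}. For each operation, the sentence guesses a colouring whose maximal monochromatic intervals are the factors.
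\end{itemize}

Every nonempty prefix-recognizable word is denoted by an expression. Indeed, take a regular term $t$ for it. For $L\subseteq\Lambda$, let $W_{u,L}$ be the subword on $\lambda_u^{-1}(L)$. It depends only on $t|u$ and $L$. For an inner node $u$, two vertices of $V_{ui}$ with the same $\lambda_{ui}$-label are not separated in the order by a vertex below the other child. So $W_{u,L}$ is a concatenation of at most $2|\Lambda|$ words of the form $W_{ui,L'}$. This gives a finite system whose unfolding has the given word as its frontier.

\begin{proof}[Proof of Lemma~\ref{lem:letter}]
An entry of the list is specified by an MSO formula $\theta(x,y)$, a function $\delta$, a finite set $M\subseteq\{1,2,\dots,\infty\}$, and an expression whose letters are pairs of a colour and an element of $M$. The sentence says:
\begin{itemize}
\item $\theta$ defines a total preorder whose classes are monochromatic and have sizes in $M$;
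\item $e(x,y)=\delta(c(x),c(y))$ whenever $x\neq y$ and $\theta(x,y)$;
\item the classes, each labelled by its colour and size, form the word denoted by the expression.
\end{itemize}
These conditions determine a countable model up to isomorphism.

Now let $Q$ be a nonempty prefix-recognizable letter graph, witnessed by $<$ and $\delta$. For $x\neq y$, write $x\lhd y$ if $e(y,x)\ne\delta(c(y),c(x))$. Call colours $a,a'$ \emph{dependent} if $\delta(a,a')$ is not the reverse of $\delta(a',a)$. Then $x\lhd y$ holds exactly when $x<y$ and their colours are dependent. The transitive closure $\prec$ of $\lhd$ is an MSO-definable strict partial order.

Suppose that $x<y$ have the same colour $a$ and $x\not\prec y$. Then $a$ is not dependent with itself, and no vertex of a colour dependent with $a$ lies between $x$ and $y$. So $x$ and $y$ have the same predecessors and successors for $\lhd$, hence for $\prec$. It follows that having the same colour and being $\prec$-incomparable is an equivalence relation. Call its classes \emph{bags}. The bags are partially ordered by $\prec$, and those of one colour form a chain.

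We extend $\prec$ to a definable linear order on bags by inserting the colours one at a time. Suppose that the bags of the earlier colours have been ordered by an extension $\le'$ of $\prec$. Put a bag $B$ of the next colour above exactly those earlier bags $A$ for which $A\le'A'\prec B$ holds for some earlier bag $A'$. These form an initial segment that grows with $B$. This segment contains every earlier $A\prec B$ and no $A\succ B$. Hence we again obtain a linear extension of $\prec$. Let $\theta$ define the final order, viewed as a preorder on vertices. If $x\ne y$ and $\theta(x,y)$, then $y\lhd x$ fails, so $e(x,y)=\delta(c(x),c(y))$.

It remains to treat the word of bags. Take a regular term $t$ for $Q$. If $V_w$ splits several bags, then their elements in $V_w$ have different rows for the relation $\theta$. By Lemma~\ref{lem:comp}, $V_w$ therefore splits boundedly many bags. By the same lemma, only finitely many pairs occur that consist of a subtree $t|v$ and the restriction of the bag equivalence to $V_v$. A bag with top $v$ and at least two elements is a class of this restriction that is split by $V_{v0}$. So, after deleting the prefix $\tp(B)$ from each bag $B$, there are only finitely many bags.

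Consequently the set $M$ of sizes is finite, and there is a bound $h$ such that each bag has an element at most $h$ levels below its top. The leftmost such element is a definable representative of the bag. The word of bags is thus prefix-recognizable, and so is denoted by an expression.
\end{proof}

\subsection{Blocks and atoms}\label{sub:blocks}

Until the end of Subsection~\ref{sub:cross}, we fix a regular term $t$ with labels $\Lambda$ for a nonempty graph $G$. Let $d_1,\dots,d_m$ list all maps $\Lambda\times\Lambda\to E$. We regard such a map as a default edge colour from an earlier vertex to a later one.

\begin{definition}
Let $u$ be a node and $d:\Lambda\times\Lambda\to E$. For distinct $x,y\in V_u$, draw an arc $y\to x$ if $e(x,y)\ne d(\lambda_u(x),\lambda_u(y))$. The \emph{$d$-blocks at $u$} are the strongly connected components of this digraph. Two vertices are in the same \emph{atom at $u$} if they are in the same $d$-block at $u$ for every $d$.
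\end{definition}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item The $d$-blocks at $u$ can be linearly ordered so that $e(x,y)=d(\lambda_u(x),\lambda_u(y))$ whenever the block of $x$ precedes that of $y$.
\item If $L\subseteq V_u$ and this equality holds for all $x\in L$ and $y\in V_u\setminus L$, then $L$ splits no atom at $u$.
\item An atom at a child of $u$ is contained in an atom at $u$.
\item A set of rank at most $k$ splits at most $k|\Lambda|^2$ of the $d$-blocks at $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a linear extension of reachability. In (2), no arc enters $L$. For (3), the digraph for $d$ at $u$, restricted to $V_{ui}$, is the digraph for $d\circ(\rho_u^i\times\rho_u^i)$ at $ui$.

For (4), each block split by $Z$ contains an arc $y\to x$ with $x\in Z$ and $y\notin Z$. Consider split blocks whose chosen arcs $y_i\to x_i$ have the same labels $\lambda_u(x_i)=a$ and $\lambda_u(y_i)=a'$, and number them in the order of (1). For $i<j$ we have $e(x_i,y_j)=d(a,a')\ne e(x_j,y_j)$. So the $x_i$ have different rows, and there are at most $k$ of them.
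\end{proof}

We pass from the atoms at a node to those at its children one default at a time. A \emph{stage} is a pair $(u,j)$ with $0\le j\le m$. Its equivalence relation on $V_u$ identifies two vertices if
\begin{itemize}
\item they are in the same atom at the parent of $u$, unless $u$ is the root, and
\item they are in the same $d_i$-block at $u$ for all $i\le j$.
\end{itemize}
By Lemma~\ref{lem:blocks}(3), the classes at stage $(u,m)$ are the atoms at $u$. Stages are partially ordered, first by $\sqsubseteq$ on their nodes and then by $j$. The equivalence of a later stage refines that of an earlier stage on its domain.

These equivalences are MSO-definable, with $u$ as a parameter. Let $\Eq_w$ be the set of restrictions to $V_w$ of the equivalences at stages $(u,j)$ with $u\sqsubseteq w$. By Lemma~\ref{lem:comp}, each member of $\Eq_w$ is defined in $t|w$ by one of $\tau$ formulas that do not depend on $w$. Put $\beta_k=(k|\Lambda|^2)^{2m}$.

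\begin{lemma}\label{lem:traces}
Let $Z$ have rank at most $k$, where $k\geq1$.
\begin{enumerate}
\item At each stage, $Z$ splits at most $\beta_k$ classes.
\item Fix a node $w$. The classes split by $Z$ at stages $(u,j)$ with $u\sqsubseteq w$ have at most $\tau\beta_k$ different nonempty intersections with $V_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class is determined by at most $2m$ blocks that contain it. If the class is split, then so are these blocks, and (1) follows from Lemma~\ref{lem:blocks}(4).

For (2), the stages in question form a finite chain. Divide them into at most $\tau$ groups according to their restriction to $V_w$. Replace each class by the class that contains it at the earliest stage of its group. This class is still split and has the same intersection with $V_w$. Now apply (1).
\end{proof}

\subsection{The decomposition}\label{sub:dec}

Let $\Dec$ be the family of all sets that are a class at some stage. Two members that intersect come from comparable stages, so they are nested. The family contains $V$ and all singletons, and each vertex belongs to finitely many members. Thus $\Dec$ is a rooted tree under inclusion, its nodes have finite depth, and its leaves are the vertices.

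Let $N\in\Dec$ have at least two elements. The last stage $(u,j)$ at which $N$ is a class is the \emph{place} of $N$. It satisfies $u\sqsubseteq\tp(N)$. There are two cases.
\begin{itemize}
\item If $j<m$, then the children of $N$ are its nonempty intersections with the $d_{j+1}$-blocks at $u$.
\item If $j=m$, then $N$ has the two children $N\cap V_{u0}$ and $N\cap V_{u1}$.
\end{itemize}

For $N\in\Dec$ with top $v$, put $\rho_N=\rho_{v'v}$, where $v'$ is the top of the parent of $N$. For the root, $\rho_N$ is the identity. The \emph{sort} of $N$ is the tuple
\[
(\,t|v,\ N,\ \Eq_v,\ \rho_N\,),
\]
where the prefix $v$ is deleted from all nodes in $N$ and $\Eq_v$.

\begin{lemma}\label{lem:parse}
The set $S$ of sorts is finite, and $\Dec$ is a $\Gamma$-parse of $G$ for a grammar $\Gamma$ with these sorts.
\end{lemma}
\begin{proof}
There are finitely many possibilities for $t|v$, $\Eq_v$ and $\rho_N$. A non-singleton $N$ is a class of a member of $\Eq_v$ and is split by $V_{v0}$. By Lemma~\ref{lem:traces}(1), each such equivalence has finitely many classes split by $V_{v0}$. So $S$ is finite.

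Moreover, having a given sort is an MSO property of $N$ in $t$. Indeed, the subtree is regular, the equivalences are defined by formulas from a fixed list, and $N$ is the class of a leaf at a fixed address below $v$.

The terminal sorts are those of the singletons, and the map attached to the sort of $N$ is $\rho_N$. The labelling $\lambda_N$ of the parse is then the restriction of $\lambda_{\tp(N)}$ to $N$.

We claim that the sort of $N$ determines $Q(N)$ up to isomorphism. The members of $\Dec$ contained in $N$ are the classes contained in $N$ of two kinds of equivalences: the members of $\Eq_v$, and the equivalences of stages at nodes strictly below $v$. To see that a class of a member of $\Eq_v$ contained in $N$ does belong to $\Dec$, write it as $N'\cap V_v$ with $N'\in\Dec$. As $N'$ and $N$ are nested, it equals $N'$ or $N$. Equivalences of the second kind depend only on $t|v$. So the sort of $N$ determines its children, their sorts, their labellings and the edges between them. This proves the claim.

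Next let $(u,j)$ be the place of $N$. If $j=m$, then (P1) follows from the definition of the graph of a term. The quotient has two vertices and is a letter graph.

If $j<m$, order the children as in Lemma~\ref{lem:blocks}(1). For $x\in C$ and $y\in C'$ with $C$ before $C'$, we have
\[
e(x,y)=d_{j+1}\bigl(\rho_{uv}\rho_C\lambda_C(x),\ \rho_{uv}\rho_{C'}\lambda_{C'}(y)\bigr).
\]
This gives (P1). The sort of $C$ determines both $\rho_C$ and the set $\lambda_C(C)$. Hence the edge colour from $C$ to $C'$ in $Q(N)$ depends only on their sorts, and $Q(N)$ is again a letter graph.

For each sort, fix the address of one of its vertices relative to the top. This defines a vertex $r(N)\in N$ for every $N\in\Dec$, and $r$ is MSO-definable. Representing each child $C$ by $r(C)$ interprets $Q(N)$ in $t$. The set $N$ can be specified by finitely many nodes, each of which is definable. So $Q(N)$ is prefix-recognizable, and Lemma~\ref{lem:letter} provides the sentence required in (P2).
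\end{proof}

We keep the map $r$. There is a constant $h$ such that $r(N)$ is at most $h$ levels below $\tp(N)$. Different members with the same top have different sorts. Thus $r$ is a $p$-anchoring for $p=(h+1)|S|$.

\subsection{Cuts of small rank}\label{sub:cross}

The next lemma says that atoms cannot be folded. If a set of small rank divides a long stretch of the term into two tracks, then we can repeat a portion of this stretch forever. By regularity, the result is a subtree of the term, and the two tracks lie in different atoms of it.

\begin{lemma}\label{lem:rings}
For every $k$ there is an $n$ for which the following cannot exist: a set $Z$ of rank at most $k$, nodes $u_1\sqsubset\dots\sqsubset u_{n+1}$, and for each $i\le n$ a pair of vertices in $V_{u_i}\setminus V_{u_{i+1}}$ that lies in one atom at $u_i$ and is split by $Z$.
\end{lemma}
\begin{proof}
Suppose that these exist for a large $n$. For $i<j$ let $R_{ij}=V_{u_i}\setminus V_{u_j}$. For $x\in R_{ij}$, fix a map $\mu_{ij}(x):\Lambda\to E$ such that $e(x,y)=\mu_{ij}(x)(\lambda_{u_j}(y))$ for all $y\in V_{u_j}$. Colour the pair $i<j$ by the subtrees $t|u_i$ and $t|u_j$, the map $\rho_{u_iu_j}$, and the set of all tuples
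\[
\bigl(\lambda_{u_i}(x),\ \mu_{ij}(x),\ \lambda_{u_i}(y),\ \mu_{ij}(y),\ e(x,y)\bigr)
\qquad(x\in R_{ij}\cap Z,\ y\in R_{ij}\setminus Z).
\]
There are finitely many colours. By Ramsey's theorem we can pass to a subsequence $u_1,\dots,u_{k+5}$ on which the colour is constant. All its subtrees are then equal, and all maps $\rho_{u_iu_j}$ equal one map $\rho$, which satisfies $\rho\rho=\rho$. Write $R=R_{12}$, $\lambda=\lambda_{u_1}$ and $\mu=\mu_{12}$. The set $R$ still contains a pair that lies in one atom at $u_1$ and is split by $Z$.

Fix $x\in R\cap Z$ and $y\in R\setminus Z$. Define a sequence $(a_l)_{l\in\mathbb Z}$ by
\[
a_0=e(x,y),\qquad a_1=\mu(x)(\lambda y),\qquad a_l=\mu(x)(\rho\lambda y)\quad(l\ge2),
\]
with $a_{-1}$ the reverse of $\mu(y)(\lambda x)$, and $a_l$ the reverse of $\mu(y)(\rho\lambda x)$ for $l\le-2$. For each $i\le k+4$, choose $x_i\in R_{i,i+1}\cap Z$ and $y_i\in R_{i,i+1}\setminus Z$ that give the same tuple as $x,y$. Then $e(x_i,y_j)=a_{j-i}$ for all $i,j$.

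We claim that the sequence is constant. Otherwise, let $l$ be the greatest index with $a_l\ne a_2$, so that $-2\le l\le1$. For $3\le i<i'\le k+3$, the rows of $x_i$ and $x_{i'}$ differ at $y_{i'+l}$. This gives $k+1$ different rows, a contradiction.

Since $e(x,y)=a_2$, this value depends on $y$ only through $\rho\lambda y$. Since $e(x,y)=a_{-2}$, it depends on $x$ only through $\rho\lambda x$. As $x$ and $y$ were arbitrary, there is a map $f$ with
\[
e(x,y)=f(\rho\lambda x,\rho\lambda y)\qquad\text{for all } x\in R\cap Z,\ y\in R\setminus Z .
\]

Because $t|u_1=t|u_2$, replacing the prefix $u_1$ by $u_2$ is an isomorphism $\sigma$ from the graph on $V_{u_1}$ to the graph on $V_{u_2}$. It satisfies $\lambda_{u_2}\sigma=\lambda$, and so $\lambda\sigma=\rho\lambda$. Every vertex has finite depth, so the sets $\sigma^i(R)$, $i\ge0$, partition $V_{u_1}$. For $x,y$ as above, and with their sequence $(a_l)$, we obtain
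\[
e(\sigma^ix,\sigma^jy)=a_{j-i}=e(x,y)=f(\rho\lambda\sigma^ix,\ \rho\lambda\sigma^jy).
\]
Apply Lemma~\ref{lem:blocks}(2) to $L=\bigcup_i\sigma^i(R\cap Z)$ and $d=f\circ(\rho\times\rho)$. It shows that $L$ splits no atom at $u_1$. But $L$ agrees with $Z$ on $R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cross}
For every $k\geq1$ there is a $b$ such that each set of rank at most $k$ crosses at most $b$ nodes of $\Dec$.
\end{lemma}
\begin{proof}
Let $Z$ have rank at most $k$. For each crossed $N$, fix a child $C_N$ such that $Z$ splits $X_N=\{r(N),r(C_N)\}\subseteq N$. Let $\pi(N)$ be the node of $t$ in the place of $N$.

\medskip\noindent
\emph{Claim.} There is a constant $\gamma$, independent of $Z$, such that for every node $w$ at most $\gamma$ crossed sets $N$ satisfy both $\pi(N)\sqsubset w$ and $X_N\cap V_w\neq\emptyset$.

\medskip
For at most $2h|S|$ sets $N$, the top of $N$ or of $C_N$ is one of the $h$ nearest strict ancestors of $w$. Each of the remaining sets in the claim satisfies $N\subseteq V_w$ or $C_N\subseteq V_w$.

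The sets with $N\subseteq V_w$ are split by $Z$. By Lemma~\ref{lem:traces}(2), there are at most $\tau\beta_k$ of them.

The sets with $N\not\subseteq V_w$ and $C_N\subseteq V_w$ are split by $V_w$. They have different intersections with $V_w$. This is clear for disjoint sets. If $N'\subsetneq N$ are two of them, then $N'$ lies in a child of $N$ other than $C_N$, so $N'$ misses the nonempty set $C_N\subseteq N\cap V_w$. By Lemma~\ref{lem:traces}(2) applied to $V_w$, there are at most $\tau\beta_{|\Lambda|}$ of these sets. This proves the claim.

\medskip
By Lemma~\ref{lem:traces}(1), each node is $\pi(N)$ for at most $(m+1)\beta_k$ crossed sets $N$. So if there are many crossed sets, we find a large finite set $P$ of nodes of the form $\pi(N)$.

Walk down from the root, always to a child whose subtree contains at least as many elements of $P$ as its sibling. If the current subtree contains $g$ elements of $P$, the next contains at least $(g-1)/2$. Thus the count drops many times. Taking every second drop, we obtain nodes $u_1\sqsubset\dots\sqsubset u_{\ell+1}$ and crossed sets $N_1,\dots,N_\ell$ with
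\[
u_i\sqsubset\pi(N_i)\qquad\text{and}\qquad u_{i+1}\not\sqsubseteq\pi(N_i).
\]
Here $\ell$ tends to infinity with $|P|$. By the first condition, $N_i$ is contained in one atom at $u_i$.

Let $I_i$ be the interval of indices $j\ge i$ for which $X_{N_i}$ meets $V_{u_j}$. If $I_i$ contains some $j>i$, then $\pi(N_i)$ and $u_{i+1}$ have a common descendant, so $\pi(N_i)\sqsubset u_{i+1}\sqsubseteq u_j$. By the claim, each index lies in at most $\gamma+1$ of the intervals. Hence at least $\ell/(\gamma+1)$ of them are pairwise disjoint.

If $i<i'$ index two of these disjoint intervals, then $X_{N_i}\subseteq V_{u_i}\setminus V_{u_{i'}}$. The corresponding nodes and pairs therefore form a configuration as in Lemma~\ref{lem:rings}. That lemma bounds $\ell$, and hence the number of crossed sets, independently of $Z$.
\end{proof}

Lemmas~\ref{lem:parse} and~\ref{lem:cross} prove Proposition~\ref{prop:exist}.

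\subsection{Guessing a parse}\label{sub:guess}

\begin{proof}[Proof of Proposition~\ref{prop:guess}]
Let $t$ now be an arbitrary tree, and suppose that $\J(t)$ has a $(\Gamma,p,k,b)$-parse. By numbering the parse nodes anchored at each vertex, we identify the set of parse nodes with a subset of $V\times\{1,\dots,p\}$. This subset and its sorts can be stored in a fixed number of set parameters. We show that the parent relation can be stored as well.

For a parse node $N$, let $T_N$ be the connected part of $t$ formed by $r(N)$ and the paths from $r(N)$ to the anchors of the children of $N$. The edge of $t$ that enters a node $w$ lies in $T_N$ exactly when $V_w$ crosses $N$. As $V_w$ has rank at most $k$, each edge lies in at most $b$ of the $T_N$. So each node of $t$ lies in at most $3b+p$ of them.

Colour the $T_N$ greedily with $3b+p$ colours, in order of the depth of their tops, so that parts sharing a node have different colours. This is possible because there are finitely many parts with a top of given depth, and every earlier part that meets $T_N$ contains $\tp(T_N)$.

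Store, for each colour, the edges of the parts of that colour. Store also, for each parse node, the colour of its own part and the colour of its parent's part. Then $N$ is the parent of $C$ exactly when the parent colour of $C$ is the colour of $N$, and $r(C)$ is joined to $r(N)$ by a possibly empty path of edges of that colour. This is an MSO condition.

We thus have formulas, depending only on $\Gamma,p,b$, that define the given parse for suitable values of their parameters. The required sentence says that for some values they define a $(\Gamma,p,k,b)$-parse of $\J(t)$. All conditions are expressible in MSO:
\begin{itemize}
\item being a rooted tree with nodes of finite depth is a reachability condition;
\item the labels $\lambda_N(x)$ are computed by a finite automaton along a definable path;
\item the quotient $Q(N)$ is definable from $N$, so (P1) and (P2) translate to $t$, where finiteness is definable;
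\item the bound on crossed nodes is a universal statement about sets $Z$, and having rank at most $k$ is definable.
\end{itemize}
Conversely, any values satisfying the sentence define such a parse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G=\J_0(\Delta_2)$. Emptiness of $G$ is decidable and the empty case is trivial, so assume that $G$ is nonempty. Put $k=\max(1,k_{\J_0},k_\J)$.

Enumerate all triples $(\Gamma,p,b)$. For each of them, decide whether $G$ has a $(\Gamma,p,k,b)$-parse by evaluating in $\Delta_2$ the sentence that Proposition~\ref{prop:guess} gives for $\J_0$. By Proposition~\ref{prop:exist}, the search succeeds. Output the sentence that Proposition~\ref{prop:guess} gives for $\J$ and the triple found.

If $\J(t)\cong G$, then $\J(t)$ has a $(\Gamma,p,k,b)$-parse, and $t$ satisfies the sentence. If $t$ satisfies the sentence, then $\J(t)$ and $G$ both have a $\Gamma$-parse, and they are isomorphic by Lemma~\ref{lem:sound}. \qed

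\medskip
The proof leaves three questions open. It gives no useful complexity bound. It uses that relations are at most binary, since blocks are components of a digraph, and so it does not cover higher arities. Finally, the sentence of Theorem~\ref{thm:main} speaks about the tree. We have not shown that $G$ is characterized up to isomorphism by an MSO sentence in its own signature.

\begin{thebibliography}{99}
\bibitem{BGR11} V.~B\'ar\'any, E.~Gr\"adel, S.~Rubin. Automata-based presentations of infinite structures. In \emph{Finite and Algorithmic Model Theory}, Cambridge University Press, 2011.
\bibitem{Blu01} A.~Blumensath. Prefix-recognisable graphs and monadic second-order logic. Technical report, RWTH Aachen, 2001.
\bibitem{Blu04} A.~Blumensath. Axiomatising tree-interpretable structures. \emph{Theory Comput. Syst.} 37, 2004.
\bibitem{BGP21} M.~Boja\'nczyk, M.~Grohe, M.~Pilipczuk. Definable decompositions for graphs of bounded linear cliquewidth. \emph{Log. Methods Comput. Sci.} 17(1), 2021.
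\bibitem{BP16} M.~Boja\'nczyk, M.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. \emph{LICS}, 2016.
\bibitem{CW03} A.~Carayol, S.~W\"ohrle. The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata. \emph{FSTTCS}, 2003.
\bibitem{Cau96} D.~Caucal. On infinite transition graphs having a decidable monadic theory. \emph{ICALP}, 1996.
\bibitem{Cau02} D.~Caucal. On infinite terms having a decidable monadic theory. \emph{MFCS}, 2002.
\bibitem{CL07} T.~Colcombet, C.~L\"oding. Transforming structures by set interpretations. \emph{Log. Methods Comput. Sci.} 3(2:4), 2007.
\bibitem{Cou90} B.~Courcelle. The monadic second-order logic of graphs IV: definability properties of equational graphs. \emph{Ann. Pure Appl. Logic} 49, 1990.
\bibitem{GN19} M.~Grohe, D.~Neuen. Canonisation and definability for graphs of bounded rank width. \emph{LICS}, 2019.
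\bibitem{Hei80} S.~Heilbrunner. An algorithm for the solution of fixed-point equations for infinite words. \emph{RAIRO Inform. Th\'eor.} 14, 1980.
\bibitem{KNRS07} B.~Khoussainov, A.~Nies, S.~Rubin, F.~Stephan. Automatic structures: richness and limitations. \emph{Log. Methods Comput. Sci.} 3(2), 2007.
\bibitem{LM13} M.~Lohrey, C.~Mathissen. Isomorphism of regular trees and words. \emph{Inform. Comput.} 224, 2013.
\bibitem{MS85} D.~Muller, P.~Schupp. The theory of ends, pushdown automata, and second-order logic. \emph{Theoret. Comput. Sci.} 37, 1985.
\bibitem{Pet02} M.~Petkov\v{s}ek. Letter graphs and well-quasi-order by induced subgraphs. \emph{Discrete Math.} 244, 2002.
\bibitem{Rab69} M.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141, 1969.
\bibitem{She75} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102, 1975.
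\bibitem{Sie26} S.~Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.
\bibitem{Tho86} W.~Thomas. On frontiers of regular trees. \emph{RAIRO Inform. Th\'eor. Appl.} 20, 1986.
\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997.
\end{thebibliography}

\end{document}
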